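\documentclass[11pt,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\g}{\bar{\gamma}}
\newcommand{\dle}{\mathrel{\dot{\le}}}
\newcommand{\dge}{\mathrel{\dot{\ge}}}
\newcommand{\jj}{\mathrm{j}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{The Guaranteed Diversity of Relay Selection\\ with Imperfect Channel Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the diversity order that decode-and-forward relay selection can guarantee in Nakagami-$m$ fading when it relies on imperfect channel estimates. Let $\rho$ be the correlation between the true and the estimated channel power, with $1-\rho$ of order $\mathrm{SNR}^{-a}$. For $N$ identical relays, Michalopoulos, Chatzidiamantis, Schober, and Karagiannidis obtained the order $m[1+(N-1)\min(a,1)]$ under a postulated joint distribution. We remove the postulate and optimize over all selection rules, for non-identical links, real shape parameters, and every multiplexing gain. The upper and lower bounds match for noisy pilots and for the prediction of bandlimited, possibly non-Gaussian, fading. The exponent $a$ is given explicitly as a function of the predictor length, whose critical scale is the logarithm of the SNR.

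We also show that the earlier formula does not follow from the correlation alone, and we find its sharp replacement. For $N\ge2$ identical relays at a fixed rate, the correlation guarantees full diversity if and only if $a\ge\max(mN,m+2)$.
\end{abstract}

\section{Introduction}

Activating one relay out of $N$ yields full spatial diversity at little cost in bandwidth \cite{beres}, provided that the choice is made with accurate channel state information (CSI). With outdated CSI of fixed quality, the diversity order in Rayleigh fading drops to one \cite{vicario}. Michalopoulos \emph{et al.} \cite{source} allowed the quality to improve with the average signal-to-noise ratio (SNR) $\g$. If the correlation coefficient between the true and the estimated power satisfies $1-\rho\sim b\g^{-a}$, their main theorem gives the diversity order in Nakagami-$m$ fading as
\begin{equation}\label{old}
m\left[1+(N-1)\min(a,1)\right].
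\end{equation}
They found $a=0$ for finite impulse response (FIR) prediction of fixed length and $a>0$ for infinite impulse response (IIR) prediction.

The derivation of \eqref{old} concerns identical links, integer $m$, a fixed rate, and the rule that picks the largest estimate. It also needs the joint law of the channel and its estimate. For $m\ne1$ a bivariate gamma law is postulated, with the estimate approximated as Nakagami for noisy pilots and as Gaussian for long predictors. The latter approximation cannot hold when the predictor converges to a non-Gaussian channel.

Later work has considered other policies. The outage-optimal choice among outdated estimates of unequal reliability was derived in \cite{ng}, where it was shown to improve the array gain. Diversity can be recovered by activating several relays \cite{fei}, and learned predictors were proposed in \cite{jiang}. To our knowledge, it has not been determined whether \eqref{old} holds without a postulated law, whether any rule beats it when the law is unknown, or how diversity behaves between the FIR and IIR extremes.

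The contributions of this paper are the following.
\begin{itemize}
\item We find the optimal guaranteed diversity order for non-identical links, all real shape parameters, and all multiplexing gains (Theorem~\ref{T1}). The result covers the bivariate gamma model, noisy static channels, and the class of all stationary Nakagami processes with a given Doppler spectrum. It contains \eqref{old}. A threshold rule is optimal, and on dissimilar links it can attain order $N$ where the largest-estimate rule attains order one.

\item We give the diversity order for a predictor with $L$ taps whenever $L/\ln\g$ has a limit in $[0,\infty]$. In particular, we find the number of taps that is necessary and sufficient for full diversity.

\item We find the exact diversity order that is guaranteed by $\rho$ alone (Theorem~\ref{T2}). It can be far below \eqref{old}. In Rayleigh fading, $a=1$ guarantees only order one.
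\end{itemize}

Several ingredients come from elsewhere. The error exponent for prediction from a noiseless finite past is due to Rosenblatt \cite{rosenblatt} (see also \cite{babayan}), and the noisy infinite past is treated by Lapidoth \cite{lapidoth}. The equilibrium measure that interpolates between them was found by Charlier and Claeys \cite{cc1,cc2}. Their Toeplitz and orthogonal polynomial asymptotics correspond to one-step prediction with a flat spectrum, and our Lemma~\ref{L1} is a standard potential-theoretic use of their measure. Taking the worst fading law with a given spectrum follows the viewpoint of Koch and Lapidoth \cite{koch}, who studied capacity. Selection by conditional outage probability, which underlies our converse, appears in \cite{ng,fei}.

Sections~\ref{SM} and \ref{CSI} describe the system and the CSI models. Section~\ref{OA} provides the outage bounds, Section~\ref{DA} the diversity results, and Section~\ref{NR} numerical examples. The longer proofs are in the appendices.

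\section{System Model}\label{SM}

A source communicates with a destination through $N$ half-duplex decode-and-forward relays, with no direct link. We write $f\doteq\g^{-d}$ if $\ln f/\ln\g\to-d$ as $\g\to\infty$, and use $\dle$ and $\dge$ for the one-sided versions. A quantity is \emph{negligible} if it is $\dle\g^{-d}$ for every $d$. The letter $C$ denotes positive constants independent of $\g$, and $x^+=\max(x,0)$.

\subsubsection*{Channel Model}
The $2N$ links, each together with its observations, are independent. The link into relay $i$ is Nakagami-$m_i'$, and the link $h_i$ out of it is Nakagami-$m_i$. The shape parameters are arbitrary positive reals. All links have unit mean power; other fixed powers would only change constants. Thus $|h|^2$ has density $m^my^{m-1}e^{-my}/\Gamma(m)$, and
\begin{equation}\label{naka}
\Pr\{|h|^2\le y\}\asymp y^m\quad(0<y\le1),\qquad (E|h|^q)^{1/q}\le C\sqrt q\quad(q\ge2).
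\end{equation}
A link is in outage if $\g|h|^2<T$. At multiplexing gain $r\in[0,1/2)$ we have $T\doteq\g^{2r}$. We set
\[
t=T/\g\doteq\g^{-\tau},\qquad \tau=1-2r,\qquad O_i=\{|h_i|^2<t\}.
\]
A fixed rate corresponds to $\tau=1$.

\subsubsection*{Relay Selection Process}
The relays whose incoming links are not in outage form the decoding set $\cS$. For $\cA\subseteq\{1,\dots,N\}$,
\begin{equation}\label{dec}
\Pr\{\cS=\cA\}\doteq\g^{-\tau\sum_{i\notin\cA}m_i'}.
\end{equation}
The destination knows $\cS$ and an observation $Y_i$ of each $h_i$. A \emph{selection rule} is any, possibly randomized, choice of $\kappa\in\cS$ based on these data. The outage probability $P_{out}$ is the probability that $\cS=\emptyset$ or $O_\kappa$ occurs. As in \cite{source}, estimation errors affect the selection and not the detection.

Each CSI model below specifies a class of laws for $(h_i,Y_i)$. We call $G_d$ the \emph{guaranteed diversity order} if both of the following hold.
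\begin{enumerate}
\item[(i)] One rule has $P_{out}\dle\g^{-G_d}$ for all laws in the classes.
\item[(ii)] For some laws in the classes, every rule has $P_{out}\dge\g^{-G_d}$, even if it is designed for those laws.
\end{enumerate}
The links are \emph{identical} if all $2N$ shape parameters equal $m$ and all relays have the same CSI model with the same parameters.

\section{Imperfect CSI Models}\label{CSI}

We describe one link and drop its index. Noise samples $w_k$ are i.i.d.\ $\mathcal{CN}(0,1)$ and independent of the fading. The pilot noise variance is $\sigma^2=\g^{-\nu}/\beta$, with constants $\beta,\nu>0$. In the notation of \cite{source}, $\nu=\alpha+1$. Each model has an exponent $a\in[0,\infty)$.

\subsection{Bivariate Gamma Estimates}
In Model A, the pair $(|h|^2,Y)$ has the bivariate gamma law of \cite{source}, with $1-\rho\doteq\g^{-a}$. That is, an integer $J\ge0$ is drawn with
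\[
\Pr\{J=k\}=(1-\rho)^m\rho^k\frac{\Gamma(m+k)}{\Gamma(m)\,k!}.
\]
Given $J$, the variables $|h|^2$ and $Y$ are independent and gamma distributed, with shape $m+J$ and scale $(1-\rho)/m$.

\subsection{Static Channels, Noisy Pilots}
In Model B, $Y=(h+\sigma w_k)_{k=1}^L$ with $L$ fixed. The phase of $h$ has any law. Here $a=\nu$.

\subsection{Time-Varying Channels}
Let $f_d>0$ be the maximum Doppler frequency, $T_d$ the pilot spacing, and $\theta=\min(2\pi f_dT_d,\pi)$. Fix a spectral density $S_h$ on $[-\pi,\pi]$ with $\int S_h=2\pi$. We assume that it vanishes outside the band $[-\theta,\theta]$ and is bounded below by a positive constant on the band. The Jakes spectrum is an example.

In Model C, $h=h_0$, where $(h_k)_{k\in\mathbb Z}$ is \emph{any} strictly stationary zero-mean process with spectral density $S_h$ and Nakagami-$m$ envelope. The process does not depend on $\g$. The observation consists of $L$ pilots with a fixed delay $D\ge1$:
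\[
Y=(h_{-k}+\sigma w_{-k})_{k=D}^{D+L-1},\qquad L/\ln\g\to c\in[0,\infty].
\]
Fixed-length FIR prediction has $c=0$, and IIR prediction ($L=\infty$) has $c=\infty$. When $c<\infty$ we also admit noiseless pilots, written as $\nu=\infty$.

If $\theta=\pi$, set $a=0$. If $\theta<\pi$, define for $\theta<\psi\le\pi$
\[
\chi_\psi(\omega)=\sqrt{\frac{\cos\omega-\cos\psi}{\cos\theta-\cos\omega}},\qquad
\xi(\psi)=\int_\theta^\psi\chi_\psi(\omega)\,d\omega,\qquad
\ell(\psi)=\int_\theta^\psi\Big(1-\frac\omega\pi\Big)\chi_\psi(\omega)\,d\omega .
\]
Both $\xi$ and $\ell$ increase continuously and strictly from $0$. For $0<c<\infty$, let $\psi_c$ solve $\xi(\psi_c)=\min\{\nu/c,\xi(\pi)\}$. Set
\begin{equation}\label{adef}
a=a(\theta,\nu,c)=\begin{cases}0,&c=0,\\ c\,\ell(\psi_c),&0<c<\infty,\\ \nu(1-\theta/\pi),&c=\infty.\end{cases}
\end{equation}

\begin{lemma}\label{L1}
The minimum mean squared error $\varepsilon$ of linear prediction of $h_0$ from $Y$ satisfies $\varepsilon\doteq\g^{-a}$. For $\theta<\pi$, the exponent $a$ is continuous in $\theta$, and continuous and nondecreasing in $c$. Moreover,
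\begin{equation}\label{closed}
\xi(\pi)=2\ln\cot(\theta/4),\qquad \ell(\pi)=-2\ln\sin(\theta/2).
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{ApA}.
\end{IEEEproof}

\subsection{Estimates of Known Correlation}
In Model D, $Y$ is \emph{any} real random variable whose correlation coefficient with $|h|^2$ is a prescribed $\rho=\rho(\g)$. We assume that $\rho$ is bounded away from zero and that $1-\rho\doteq\g^{-a}$. After an increasing affine map, $Y$ has the mean $1$ and the variance $1/m$ of $|h|^2$, and we adopt this normalization. Then
\begin{equation}\label{mse}
E(|h|^2-Y)^2=2(1-\rho)/m .
\end{equation}

\section{Outage Analysis}\label{OA}

Without a joint law there is no closed-form outage probability. We use two properties of a link instead.

A link has \emph{accuracy} $a$ if there are a function $\hat r$ of $Y$ and a number $\delta\doteq\g^{-a/2}$, both common to all laws in its class, such that $\Pr\{\,|\,|h|-\hat r\,|>\delta\}$ is negligible.

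A law is \emph{$(u,\phi)$-ambiguous} if for every $\eta>0$ there is side information $W$ about this link, which includes $Y$, such that for large $\g$
\[
\Pr\big\{\Pr\{O\mid W\}\ge\g^{-u-\eta}\big\}\ge\g^{-\phi-\eta}.
\]
Taking $W=(Y,h)$ shows that every law is $(0,m\tau)$-ambiguous.

\begin{lemma}\label{L2}
Let $g=m(\tau-a)^+$. In each of Models A--C, the link has accuracy $a$, and some law in its class is $(g,m\tau-g)$-ambiguous. In Models A and B every law is. In Model C with $m=1$, the circularly symmetric Gaussian process is.
\end{lemma}
\begin{IEEEproof}
See Appendices~\ref{ApB} and \ref{ApC}.
\end{IEEEproof}

\begin{lemma}\label{L3}
If link $i$ is $(u_i,\phi_i)$-ambiguous for each $i\in\cA$, then every rule has $P_{out}\dge\g^{-d}$, where
\[
d=\tau\sum_{i\notin\cA}m_i'+\sum_{i\in\cA}\phi_i+\max_{i\in\cA}u_i .
\]
Here and below, a maximum over the empty set is $0$.
\end{lemma}
\begin{IEEEproof}
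For $\cA=\emptyset$ this is \eqref{dec}. Otherwise, reveal all $W_i$, $i\in\cA$, to the destination. By independence, with probability at least $\Pr\{\cS=\cA\}\prod_{i\in\cA}\g^{-\phi_i-\eta}$ we have $\cS=\cA$ and $\Pr\{O_i\mid W_i\}\ge\g^{-u_i-\eta}$ for all $i\in\cA$. The conditional probability of $O_i$, given everything the destination knows, is $\Pr\{O_i\mid W_i\}$. On the event just described, any choice therefore fails with conditional probability at least $\g^{-\max u_i-\eta}$. Apply \eqref{dec} and let $\eta\to0$.
\end{IEEEproof}

\section{Diversity Analysis}\label{DA}

\subsection{Diversity Order with Practical Estimation}

Let $g_i=m_i(\tau-a_i)^+$, and call relay $i$ \emph{trusted} if $\hat r_i>\sqrt t+\delta_i$. The \emph{threshold rule} picks any trusted relay in $\cS$. If there is none, it picks any relay in $\cS$ with the largest $g_i$.

\begin{theorem}\label{T1}
Let each relay follow one of Models A--C, with its own parameters. The guaranteed diversity order is
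\begin{equation}\label{main}
G_d=\min_{\cA\subseteq\{1,\dots,N\}}\Big\{\tau\sum_{i\notin\cA}m_i'+\sum_{i\in\cA}m_i\min(a_i,\tau)+\max_{i\in\cA}m_i(\tau-a_i)^+\Big\},
\end{equation}
and the threshold rule attains it. For identical links,
\begin{equation}\label{iid}
G_d=m\left[\tau+(N-1)\min(a,\tau)\right],
\end{equation}
and choosing the largest $\hat r_i$ in $\cS$ is optimal.
\end{theorem}
\begin{IEEEproof}
Note that $m_i\min(a_i,\tau)=m_i\tau-g_i$. The converse follows from Lemmas~\ref{L2} and \ref{L3}, applied to a minimizing $\cA$.

For achievability, accuracy shows that the probability of a relay being both trusted and in outage is negligible. Accuracy and \eqref{naka} also give
\[
\Pr\{k\text{ is not trusted}\}\le\Pr\{|h_k|\le\sqrt t+2\delta_k\}+\text{negligible}\dle\g^{-m_k\min(a_k,\tau)}.
\]
Suppose that $\cS=\cA\neq\emptyset$. Outside a negligible event, an outage requires that some maximizer $i$ of $g_i$ in $\cA$ be in outage and that no other member of $\cA$ be trusted. By independence, this has probability
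\[
\dle\g^{-m_i\tau-\sum_{k\in\cA\setminus\{i\}}m_k\min(a_k,\tau)}.
\]
Since $m_i\tau=m_i\min(a_i,\tau)+g_i$, multiplying by \eqref{dec} and summing over $i$ and $\cA$ proves \eqref{main}.

If $m_i'=m_i$ for all $i$, the expression in braces equals $\tau\sum_{i=1}^Nm_i-\sum_{\cA}g_i+\max_{\cA}g_i$. It does not increase when $\cA$ grows, so
\begin{equation}\label{sym}
G_d=\tau\sum_{i=1}^Nm_i-\sum_{i=1}^Ng_i+\max_ig_i .
\end{equation}
This gives \eqref{iid}. For identical links, the largest-estimate rule is an instance of the threshold rule.
\end{IEEEproof}

\subsection{Diversity Order Guaranteed by the Correlation}

For $u\ge0$, define
\begin{equation}\label{phi}
\phi_i(u)=\min\Big\{m_i\tau,\ \max\Big\{0,\ m_i\tau-u,\ \frac{m_i(a_i-u)}{m_i+2}\Big\}\Big\}.
\end{equation}

\begin{theorem}\label{T2}
If all relays follow Model D, the guaranteed diversity order is
\begin{equation}\label{rho}
G_d=\min_{u\ge0}\Big\{u+\sum_{i=1}^N\min\{m_i'\tau,\phi_i(u)\}\Big\}.
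\end{equation}
This remains true if each $Y_i$ is required to have the same distribution as $|h_i|^2$. For identical links, choosing the largest $Y_i$ in $\cS$ is optimal, and
\begin{equation}\label{rhoiid}
G_d=\min\Big\{mN\tau,\ m\tau+\min\Big(1,\frac{m(N-1)}2\Big)(a-m\tau)^+\Big\}.
\end{equation}
Hence, for $N\ge2$, the full order $mN\tau$ is guaranteed if and only if $a\ge\tau\max(mN,m+2)$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{ApD}.
\end{IEEEproof}

The gap between \eqref{iid} and \eqref{rhoiid} is caused by rare, large errors. These barely change $\rho$, yet they can hide a constant fraction of the deep fades. Lemma~\ref{L2} shows that linear prediction of a bandlimited channel does not make such errors, even when the channel is not Gaussian.

\subsection{Consequences for the Diversity Potential}

\subsubsection{Dissimilar Links}
When $m_i'=m_i$, \eqref{sym} shows that full diversity is retained exactly when at most one link has $a_i<\tau$. The largest-estimate rule does not have this property. Take Model A with Rayleigh fading, $\tau=1$, $\rho_1=1/2$, and $a_i\ge1$ for $i\ge2$. Then $G_d=N$. With probability bounded away from zero, however, relay $1$ decodes, $J_1=0$, $Y_1>1$, and all other estimates are below $1$. The largest-estimate rule then picks relay $1$, which fails with probability of order $t$. That rule has diversity order one.

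\subsubsection{Predictor Length}
Consider $N\ge2$ identical links in Model C with $\theta<\pi$. Full diversity is guaranteed if and only if $a(\theta,\nu,c)\ge\tau$. For finite $c$ and $\nu$, \eqref{adef} gives $a<\nu(1-\theta/\pi)$, with equality in the limit $c\to\infty$. Hence $O(\ln\g)$ taps suffice precisely when $\nu(1-2f_dT_d)>\tau$. Since $a\le c\,\ell(\pi)$, the condition
\begin{equation}\label{taps}
\lim_{\g\to\infty}\frac{L}{\ln\g}\ \ge\ c_0=\frac{\tau}{-2\ln\sin(\pi f_dT_d)}
\end{equation}
is necessary at any pilot power. It is also sufficient once $\nu\ge c_0\,\xi(\pi)$.

\subsubsection{The Role of the Worst Case}
In Model C, the spectrum and the envelope law do not determine the diversity order of an individual process. The random tone $h_k=Ae^{\jj(\Theta k+\Phi)}$ belongs to the class for suitable independent $A,\Theta,\Phi$, and one pilot gives its envelope with accuracy $\nu$ at any Doppler frequency. On the other hand, mixing any law in the class with an arbitrarily small weight of the law of Appendix~\ref{ApC} makes it least favorable. So no better order holds throughout any total variation neighborhood of a law in the class.

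\section{Numerical Examples and Discussion}\label{NR}

Table~\ref{Tab} evaluates \eqref{closed} and \eqref{taps} at a fixed rate for $f_d=100$ Hz. With $T_d=1$ ms and sufficient pilot power, about one additional tap per $10$ dB preserves full diversity. These figures are asymptotic growth rates, not finite-SNR designs.

\begin{table}[ht]
\centering
\caption{Requirements for full diversity ($f_d=100$ Hz, $\tau=1$, $N\ge2$).}\label{Tab}
\begin{tabular}{|c|c|c|c|}
\hline
$T_d$ & Least $\nu$ (unlimited taps) & Least taps per 10 dB, $c_0\ln10$ & $\nu$ from which $c_0$ suffices\\ \hline
1 ms & 1.25 & 0.98 & 1.57\\
2 ms & 1.67 & 2.17 & 2.12\\
3 ms & 2.50 & 5.43 & 3.18\\ \hline
\end{tabular}
\end{table}

Now take $\nu=1$, $T_d=1$ ms, and five Rayleigh relays. A predictor of fixed length has diversity order $1$, and IIR prediction has order $4.2$. The choice $c=1/\xi(\pi)$, about $0.62$ taps per $10$ dB, already gives $a\approx0.637$ and order $3.55$. If only the correlation of the estimates is known, these five relays need $a\ge5$ for full diversity, and two relays need $a\ge3$.

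\section{Conclusions}

We determined the guaranteed diversity order of relay selection, over all rules and for non-identical Nakagami links, both for practical estimators and for estimates of known correlation. Formula \eqref{old} holds for the former and fails for the latter. The results concern exponents and do not give power gains. For $m\ne1$, our least favorable process in Model C is stationary but not ergodic. We have not shown that an ergodic process with exactly the prescribed envelope law and spectrum attains \eqref{main}.

\appendices

\section{The Prediction Exponent}\label{ApA}

Let $p(z)=1+\sum_{k=D}^{n}p_kz^k$, with $n=L+D-1$, be the prediction error filter. Then
\begin{equation}\label{var}
\varepsilon=\inf_p\Big\{\frac1{2\pi}\int_{-\pi}^{\pi}|p(e^{-\jj\omega})|^2S_h(\omega)\,d\omega+\sigma^2\sum_{k\ge D}|p_k|^2\Big\}\le1 .
\end{equation}
For $L=\infty$ the infimum is over polynomials of any degree. If $\theta=\pi$, Parseval's identity gives $\varepsilon\ge\inf S_h>0$, so $\varepsilon\doteq1$. From now on let $\theta<\pi$.

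We use Videnskii's Markov-type inequality \cite[Sec.~5.1]{be}: a trigonometric polynomial $Q$ of degree at most $n$ satisfies
\begin{equation}\label{vid}
\max_{[-\theta,\theta]}|Q'|\le C_\theta\,n^2\max_{[-\theta,\theta]}|Q| .
\end{equation}
Let $M_p$ be the maximum of $|p(e^{-\jj\omega})|$ on the band. By \eqref{vid}, $|p|\ge M_p/2$ on a subinterval of the band of length at least $1/(Cn^2)$. Therefore
\begin{equation}\label{nik}
M_p^2\le Cn^2\int_{-\theta}^{\theta}|p(e^{-\jj\omega})|^2S_h(\omega)\,d\omega .
\end{equation}

\subsubsection*{The Potential}
We rederive what we need about the measure of \cite{cc1,cc2}. For $|z|<1$, let
\[
R(z)=\sqrt{\frac{z^2-2z\cos\psi+1}{z^2-2z\cos\theta+1}},\qquad R(0)=1 .
\]
We have $R^2=1+(\cos\theta-\cos\psi)/(w-\cos\theta)$ with $w=(z+1/z)/2\notin[-1,1]$. Hence $\operatorname{Re}R>0$ in the disc, and $\operatorname{Im}R>0$ in its upper half. The only poles of $R^2$ are simple, so $R$ lies in the Hardy space $H^{3/2}$. Consequently
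\[
R(z)=\int\frac{\zeta+z}{\zeta-z}\,d\mu(\zeta),\qquad d\mu(e^{\jj\omega})=\operatorname{Re}R(e^{\jj\omega})\frac{d\omega}{2\pi},
\]
and $\mu$ is a probability measure. Its support is the band together with the arc $\psi\le|\omega|\le\pi$, the latter only if $\psi<\pi$.

The density of $\mu$ is in $L^{3/2}$, so $U(z)=\int\ln|z-\zeta|^2d\mu(\zeta)$ is continuous on $\mathbb C$. In the disc, $U(z)=\operatorname{Re}\int_0^z(1-R(s))\,ds/s$. On the circle, $U$ is even in $\omega$ and $dU/d\omega=\operatorname{Im}R$. For $0<\omega<\pi$, this derivative is $\chi_\psi$ on $(\theta,\psi)$ and zero elsewhere. The mean of $U$ over the circle is $U(0)=0$, which fixes the constant of integration. With $\ell=\ell(\psi)$ and $\xi=\xi(\psi)$, we obtain
\begin{equation}\label{pot}
U=-\ell\ \text{ on the band},\qquad U\le\xi-\ell\ \text{ on the circle, with equality for }\psi\le|\omega|\le\pi .
\end{equation}

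The substitution $y=\sin(\omega/2)$ gives $\xi(\pi)$ in \eqref{closed}. Also $\ell=-U(1)=\int_0^1(R(s)-1)\,ds/s$. For $\psi=\pi$ the integrand has the primitive $\ln[(s-\cos\theta+Q)/(1-s\cos\theta+Q)]$, where $Q=\sqrt{s^2-2s\cos\theta+1}$. This gives $\ell(\pi)$.

\subsubsection*{Upper Bound for $0<c<\infty$}
Take $\psi=\psi_c$. Then $c\xi\le\nu$, with equality if $\psi<\pi$. Choose $L$ points $\zeta_k$ on the circle whose empirical measure tends weakly to $\mu$ as $L\to\infty$, and put $P(z)=\prod_k(1-z/\zeta_k)$.

For fixed $K$, the empirical averages of the continuous kernel $\max(\ln|z-\zeta|^2,-K)$ converge to its $\mu$-average, uniformly on the circle. By Dini's theorem, these $\mu$-averages decrease uniformly to $U$ as $K\to\infty$. Hence $\ln|P|^2\le L(U+o(1))$ uniformly on the circle.

Multiply $P$ by the Taylor polynomial of $1/P$ of degree $D-1$, whose $k$th coefficient is at most $L^k$ in modulus. The product is an admissible $p$, and $|p|\le DL^{D-1}|P|$ on the circle. By \eqref{var} and \eqref{pot},
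\[
\varepsilon\dle\g^{-c\ell}+\g^{-\nu+c\xi-c\ell}\dle\g^{-c\ell}.
\]

\subsubsection*{Lower Bound for $0<c<\infty$}
For any admissible $p$, the function $\ln|p|^2-nU$ is subharmonic off the support of $\mu$, including at infinity, and it vanishes at $0$. By the maximum principle, it is nonnegative somewhere on the support. By \eqref{pot} there are two possibilities.

In the first, $M_p^2\ge e^{-n\ell}$. Then \eqref{nik} bounds the first term of \eqref{var} below by $e^{-n\ell}/(Cn^2)\doteq\g^{-c\ell}$.

In the second, $\psi<\pi$ and $|p|^2\ge e^{n(\xi-\ell)}$ somewhere on the circle. By the Cauchy--Schwarz inequality, the second term of \eqref{var} is at least $\sigma^2[e^{n(\xi-\ell)}/(n+1)-1]$. This is $\doteq\g^{-c\ell}$, because $\xi>\ell$ and $c\xi=\nu$.

\subsubsection*{The Endpoints}
By dominated convergence, $\xi$ and $\ell$ are jointly continuous in $(\theta,\psi)$. Since $\xi$ is strictly increasing in $\psi$, the exponent $a$ is continuous in $\theta$ and in $c\in(0,\infty)$. It is nondecreasing in $c$ because $\varepsilon$ is nonincreasing in $L$.

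As $c\to0$, we have $a\le c\,\ell(\pi)\to0$. Monotonicity in $L$ and $\varepsilon\le1$ then settle the case $c=0$.

As $c\to\infty$, we have $\psi_c\to\theta$ and $\nu(1-\psi_c/\pi)\le a\le\nu(1-\theta/\pi)$. Monotonicity gives the upper bound on $\varepsilon$ for $c=\infty$. For the lower bound, Jensen's inequality and $\int\ln|p|^2d\omega\ge0$ give
\[
\varepsilon+\sigma^2\ge\exp\Big(\frac1{2\pi}\int_{-\pi}^{\pi}\ln(S_h+\sigma^2)\,d\omega\Big)\ge C^{-1}\sigma^{2(1-\theta/\pi)} .
\]
Since $\sigma^2$ is of smaller order than the right side, Lemma~\ref{L1} follows.

\section{Accuracy and Ambiguity}\label{ApB}

\subsubsection*{Accuracy in Models A and B}
A gamma variable $G$ of shape $k$ and unit scale has the Chernoff exponent $y-k-k\ln(y/k)\ge(\sqrt y-\sqrt k)^2$ at level $y$. Hence $\Pr\{|\sqrt G-\sqrt k|>z\}\le2e^{-z^2}$. In Model A, apply this to both variables conditionally on $J$, with $z=\ln\g$. It gives accuracy $a$ with $\hat r=\sqrt Y$ and $\delta=2\sqrt{(1-\rho)/m}\,\ln\g$.

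In Model B, take $\hat r$ to be the modulus of the average pilot and $\delta=\sigma L^{-1/2}\ln\g$.

\subsubsection*{Accuracy in Model C}
If $\theta=\pi$, take $\hat r=0$ and $\delta=\ln\g$. Otherwise, let $\hat h$ be the optimal linear predictor from the latest $\min(L,\lceil\ln^2\g\rceil)$ pilots. This truncation does not change $c$, so its error variance satisfies $\varepsilon\doteq\g^{-a}$. Its error filter $p$ has degree at most $n=O(\ln^2\g)$, and $M_p\le Cn\sqrt\varepsilon$ by \eqref{nik}.

Let $F$ be the continuous $2\pi$-periodic function that equals $p(e^{-\jj\omega})$ on the band and is affine on the complementary arc. Write $F=\sum_kF_ke^{-\jj k\omega}$. The Cauchy--Schwarz inequality, Parseval's identity, and \eqref{vid} yield
\[
\sum_k|F_k|\le\|F\|_\infty+2\|F'\|_\infty\le Cn^3\sqrt\varepsilon .
\]
The filters $F$ and $p$ agree on the support of $S_h$. Therefore $\sum_kp_kh_{-k}=\sum_kF_kh_{-k}$ almost surely, where $p_0=1$. The remaining part of $h_0-\hat h$ is Gaussian with variance at most $\varepsilon$. Minkowski's inequality and \eqref{naka} now give, for every process in the class,
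\[
(E|h_0-\hat h|^q)^{1/q}\le C\sqrt q\,n^3\sqrt\varepsilon\qquad(q\ge2).
\]
Take $\hat r=|\hat h|$, $\delta=\sqrt\varepsilon\,\ln^7\g$, and $q=\ln\g$. Markov's inequality bounds $\Pr\{|h_0-\hat h|>\delta\}$ by $(C/\sqrt{\ln\g})^{\ln\g}$, which is negligible.

\subsubsection*{Ambiguity}
If $a\ge\tau$, then $g=0$ and there is nothing to prove. For the rest of this appendix and the next, let $a<\tau$. We must establish $(m(\tau-a),ma)$-ambiguity.

\begin{lemma}\label{L4}
Let $Z$ be a complex random variable with $|Z|\le1$. Let $\mathbf y=Z\mathbf d+\sigma\mathbf w$, where $\mathbf d$ is a fixed finite or infinite vector with $\|\mathbf d\|_2\le\sigma$, and the noise $\mathbf w$ is independent of $Z$. For every Borel set $\mathcal B$, with probability at least $e^{-4}$,
\[
\Pr\{Z\in\mathcal B\mid\mathbf y\}\ge e^{-4}\Pr\{Z\in\mathcal B\}.
\]
\end{lemma}
\begin{IEEEproof}
The case $\mathbf d=0$ is trivial. Otherwise, the projection of $\mathbf y/\sigma$ onto the direction of $\mathbf d$ is a sufficient statistic $V=\lambda Z+w$, with $0<\lambda\le1$ and $w\sim\mathcal{CN}(0,1)$. On the unit disc, the density of $V$ given $Z$ lies between $e^{-4}/\pi$ and $1/\pi$. Hence $\Pr\{|V|\le1\}\ge e^{-4}$, and Bayes' formula gives the inequality on this event.
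\end{IEEEproof}

In Model A, take $W=(Y,J)$. The event $J=0$ has probability $(1-\rho)^m\doteq\g^{-ma}$. On it, $\Pr\{O\mid W\}\asymp(t/(1-\rho))^m\doteq\g^{-m(\tau-a)}$.

In Model B, reveal whether $|h|\le\sigma/\sqrt L$. This event has probability $\doteq\g^{-ma}$, and conditionally on it $O$ has probability $\doteq\g^{-m(\tau-a)}$. Apply Lemma~\ref{L4} to $Z=h\sqrt L/\sigma$ under this conditioning.

For the Gaussian process in Model C, $h_0$ given $Y$ is $\mathcal{CN}(\hat h,\varepsilon)$, where $\hat h$ is now the predictor from all pilots. We have $\Pr\{|\hat h|^2\le\varepsilon\}\ge\varepsilon/2$. On this event $\Pr\{O\mid Y\}\ge e^{-4}t/\varepsilon$, since $t\le\varepsilon$ for large $\g$. The general case of Model C is treated next.

\section{A Least Favorable Nakagami Process}\label{ApC}

Assume first that $\theta<\pi$. We construct bandlimited pulses that the pilots cannot detect, place them on the zeros of a periodic signal, and then correct the envelope law and the spectrum by mixing.

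\subsubsection*{Step 1: Hidden Pulses}
Fix an integer $M$ with $\theta'=\theta-4\pi/M>0$, and let $a'=a(\theta',\nu,c)$. For each large integer $n$, let $L_n$ be the supremum of $L$ over $e^{n-1}<\g\le e^n$, and let $\sigma_n$ be the value of $\sigma$ at $\g=e^n$. Then $L_n/n\to c$.

Consider a unit-power reference process $(b_k)$ with flat spectrum on $[-\theta',\theta']$, observed through $L_n$ pilots with delay $D$ and noise level $\sigma_n$. Let $\Delta$ be the error of the optimal linear predictor of $b_0$. By Lemma~\ref{L1}, $\varepsilon_n=E|\Delta|^2=e^{-a'n+o(n)}$.

Put $\tilde v_k=E[b_k\Delta^*]/\sqrt{\varepsilon_n}$. This sequence is bandlimited to $[-\theta',\theta']$, with $|\tilde v_k|\le1$ and $\tilde v_0=\sqrt{\varepsilon_n}$. At a pilot position $k$, the orthogonality principle gives $\tilde v_k=-\sigma_nE[w_k\Delta^*]/\sqrt{\varepsilon_n}$. By Bessel's inequality, the sum of $|\tilde v_k|^2$ over the pilot positions is at most $\sigma_n^2$.

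Define
\[
v^{(n)}_k=\tilde v_k\operatorname{sinc}^2(k/M),\qquad \operatorname{sinc}y=\frac{\sin\pi y}{\pi y}.
\]
This pulse is summable and bandlimited to $|\omega|\le\theta-2\pi/M$. It equals $\sqrt{\varepsilon_n}$ at $0$, vanishes at all other multiples of $M$, and has energy at most $\sigma_n^2$ on the pilot positions.

\subsubsection*{Step 2: A Stationary Process Carrying the Pulses}
All random variables introduced in this step are independent. For $l\in\mathbb Z$, let $Z_l\in[0,1]$ satisfy $\Pr\{Z_l^2\le y\}=y^m$. Let $K_l$ take each large integer value $n$ with probability proportional to $\varepsilon_n^m/n^2$. Set
\[
x_k=1-e^{2\pi\jj k/M}+\frac1M\sum_{l\in\mathbb Z}Z_l\,v^{(K_l)}_{k-lM}.
\]
Since $\sum_l\operatorname{sinc}^2(y-l)=1$, the last term is at most $1/M$ in modulus. Also $2\sin(\pi/M)\ge4/M$. Hence
\begin{equation}\label{xk}
x_{lM}=Z_l\sqrt{\varepsilon_{K_l}}/M,\qquad 3/M\le|x_k|\le3\quad\text{if }M\nmid k .
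\end{equation}
Let $J$ be uniform on $\{0,\dots,M-1\}$, $A^2$ uniform on $[1,2]$, $\Theta$ uniform on $[-2\pi/M,2\pi/M]$, and $\Phi$ uniform on $[0,2\pi]$. Then
\[
h^{(M)}_k=Ae^{\jj(\Theta k+\Phi)}x_{k+J}
\]
is strictly stationary and has zero mean.

Every summable filter whose response vanishes on $|\omega|\le\theta-2\pi/M$ annihilates each pulse and the periodic term, and hence annihilates $x$. The spectral measure of $x_{k+J}$ is therefore supported there. Modulation by $\Theta$ convolves it with a bounded density. Thus $h^{(M)}$ has a bounded spectral density $S_M$ supported in $[-\theta,\theta]$.

Given $K_0=n$, the density of $|x_0|^2$ is at most $m(M^2/\varepsilon_n)^my^{m-1}$. By the choice of the law of $K_0$, its unconditional density is at most a constant times $y^{m-1}$, and the same holds for $A^2|x_0|^2$. If $M\nmid k$, then \eqref{xk} shows that $A^2|x_k|^2$ has a bounded density supported in $[9/M^2,18]$.

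Let $f_M$ be the density of $|h_0^{(M)}|^2$, and let $f$ be the Nakagami-$m$ power density. As $f_M$ has bounded support, we have shown that there is a constant $C_M\ge1$ with
\[
f_M\le C_Mf,\qquad S_M\le C_MS_h .
\]

\subsubsection*{Step 3: The Exact Envelope Law and Spectrum}
For all admissible $M$, choose $\lambda_M>0$ with $\sum_M\lambda_MC_M\le1/2$, and put $\lambda_0=1-\sum_M\lambda_M$. Let $A_0^2$ have density $(f-\sum_M\lambda_Mf_M)/\lambda_0$. Let $\Theta_0$ be independent of it, with density proportional to $S_0=S_h-\sum_M\lambda_MS_M\ge0$.

Define $(h_k)$ to be $h^{(M)}$ with probability $\lambda_M$, and $A_0e^{\jj(\Theta_0k+\Phi)}$ with probability $\lambda_0$. Its power density is $f$. Moreover,
\[
\frac1{2\pi}\int S_0=1-\sum_M\lambda_ME|h_0^{(M)}|^2=\lambda_0EA_0^2 ,
\]
so its spectral density is $S_h$. This single process, which does not depend on $\g$, belongs to the class of Model C.

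\subsubsection*{Step 4: Ambiguity}
Fix $M$ and let $n=\lceil\ln\g\rceil$. Let $W$ reveal $Y$, the mixture component, and all variables of Step 2 except $Z_0$. Consider the event that the component is $h^{(M)}$, $J=0$, and $K_0=n$. Its probability is $\doteq\g^{-ma'}$.

On this event, subtracting the known terms from the pilots leaves $Z_0\mathbf d+\sigma\mathbf w$, with $\|\mathbf d\|_2^2\le2\sigma_n^2/M^2\le\sigma^2$. By \eqref{xk}, $O$ occurs whenever $Z_0^2<tM^2/(2\varepsilon_n)$. Lemma~\ref{L4} shows that, with conditional probability at least $e^{-4}$,
\[
\Pr\{O\mid W\}\ge e^{-4}\min\{1,\,tM^2/(2\varepsilon_n)\}^m\doteq\g^{-m(\tau-a')^+}.
\]
By Lemma~\ref{L1}, $a'\to a$ as $M\to\infty$. The process is therefore $(m(\tau-a),ma)$-ambiguous.

Finally, let $\theta=\pi$. Apply Step 3 with a single component in place of the $h^{(M)}$, namely an i.i.d.\ circularly symmetric Nakagami-$m$ sequence. Its spectrum is flat, and hence at most a constant times $S_h$. On this component, which has fixed positive probability, $h_0$ is independent of $Y$. Revealing the component gives $(m\tau,0)$-ambiguity. This completes the proof of Lemma~\ref{L2}.

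\section{Diversity Under a Correlation Constraint}\label{ApD}

Let $G$ denote the right side of \eqref{rho}. When treating one link, we drop its index and write $X=|h|^2$. The function $\phi(u)$ is nonincreasing, and $u+\phi(u)$ is nondecreasing and at least $m\tau$.

\subsubsection*{Achievability}
Put $s(u)=\g^{-\phi(u)/m}$, and define the event
\[
B(u)=\begin{cases}\emptyset,&u+\phi(u)=m\tau,\\ \{Y\le t+s(u)\},&u+\phi(u)>m\tau,\ \phi(u)>0,\\ \text{the sure event},&u+\phi(u)>m\tau,\ \phi(u)=0.\end{cases}
\]
These events increase with $u$. We claim that, uniformly in $u$,
\begin{equation}\label{B}
\Pr\{B(u)\}\dle\g^{-\phi(u)},\qquad \Pr\{O\setminus B(u)\}\dle\g^{-u-\phi(u)}.
\end{equation}
The first and third cases are immediate. In the second, \eqref{phi} forces $\phi\le m(a-u)/(m+2)$. By \eqref{mse} and Chebyshev's inequality,
\[
\Pr\{|X-Y|>s\}\dle\g^{-a+2\phi/m}\le\g^{-u-\phi}.
\]
The event $O\setminus B(u)$ implies $|X-Y|>s$. The event $B(u)$ implies $|X-Y|>s$ or $X\le t+2s$. Since $\phi\le m\tau$, we have $t\dle s$, and \eqref{naka} completes the proof of \eqref{B}.

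Let $\bar u=\tau\sum_im_i'$, so that $\bar u\ge G$. Put $u_l=l/\ln\g$ for $0\le l\le\bar l=\lceil\bar u\ln\g\rceil$. The \emph{score} of relay $i$ is the least $l$ for which $B_i(u_l)$ occurs, or $\bar l+1$ if there is none. The rule selects any relay of highest score in $\cS$.

Suppose that $\cS=\cA$, and that the selected relay $i$ has score $l\le\bar l$ and is in outage. Then $B_k(u_l)$ occurs for every $k\in\cA$. If $l\ge1$, then $O_i\setminus B_i(u_{l-1})$ occurs as well. We use \eqref{dec}, \eqref{B}, independence, the monotonicity of $\phi_i$, and $\g^{u_l-u_{l-1}}=e$. The probability of this case is
\[
\dle\g^{-u_l-\sum_{k\in\cA}\phi_k(u_l)-\tau\sum_{k\notin\cA}m_k'}\le\g^{-G}.
\]
An outage with score $\bar l+1$ has probability $\dle\g^{-\bar u}$ by \eqref{B}, and so does $\cS=\emptyset$ by \eqref{dec}. There are $O(\ln\g)$ cases in all, so $P_{out}\dle\g^{-G}$.

For identical links, the score is a common nondecreasing function of $Y_i$. The largest-estimate rule is then an instance of this rule.

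\subsubsection*{Converse}
Let $u$ attain the minimum in \eqref{rho}. For each link we construct a law that is $(u,\phi)$-ambiguous, where $\phi=\phi(u)$, and in which $Y$ is distributed as $X$. Lemma~\ref{L3} with $\cA=\{i:\phi_i(u)<m_i'\tau\}$ then gives $P_{out}\dge\g^{-G}$.

Suppose first that $\phi<m\tau$. Let $s=\g^{-\phi/m}$, $I_0=[0,t)$, and $I_1=[s,2s]$. These intervals are disjoint for large $\g$. Write $P_k=\Pr\{X\in I_k\}$, so that $P_0\doteq\g^{-m\tau}$ and $P_1\doteq\g^{-\phi}$. Set
\[
p=\min\Big\{P_0,\ \g^{-u}P_1,\ \frac{1-\rho}{4ms^2}\Big\}.
\]
By \eqref{phi}, $u+\phi\ge m\tau$ and $u+\phi\ge a-2\phi/m$. Hence $p\doteq\g^{-u-\phi}$.

Obtain $X'$ from $X$ as follows. If $X\in I_k$, then with probability $p/P_k$ replace it by an independent draw from the law of $X$ conditioned on $I_{1-k}$. In all other cases, $X'=X$. Equal masses are exchanged, so $X'$ is distributed as $X$. Also,
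\[
E(X-X')^2\le8ps^2\le2(1-\rho)/m .
\]
The correlation coefficient $\rho'$ of $X$ and $X'$ is therefore at least $\rho$.

Toss an independent coin. Let $Y=X'$ with probability $\rho/\rho'$, and let $Y$ be an independent copy of $X$ otherwise. Then $Y$ is distributed as $X$ and has correlation exactly $\rho$ with it. Let $W$ reveal $Y$ and the coin. With probability at least $\rho P_1\doteq\g^{-\phi}$, the coin selects $X'$ and $Y\in I_1$. On this event, $\Pr\{O\mid W\}=p/P_1\doteq\g^{-u}$, as required.

If $\phi=m\tau$, use the same coin with $X'=X$. This suffices because every law is $(0,m\tau)$-ambiguous.

\subsubsection*{Identical Links}
Here $G$ is the minimum of the piecewise linear function $u+N\phi(u)$. If $a\le m\tau$, then $\phi(u)=(m\tau-u)^+$ and $G=m\tau$.

If $m\tau<a<(m+2)\tau$, the minimum is attained at one of the points $0$, $\frac m2[(m+2)\tau-a]$, and $a$. The values there are
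\[
mN\tau,\qquad m\tau+\frac{m(N-1)}2(a-m\tau),\qquad a .
\]
If $a\ge(m+2)\tau$, then $\phi=m\tau$ on $[0,a-(m+2)\tau]$, after which $\phi$ decreases linearly to $0$ at $u=a$. Thus $G=\min(mN\tau,a)$, and the middle value above is at least $mN\tau$.

All three cases agree with \eqref{rhoiid}. For $N\ge2$, that expression equals $mN\tau$ exactly when $a-m\tau\ge\tau\max\{m(N-1),2\}$. This proves Theorem~\ref{T2}.

\end{document}
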